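\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
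\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Instability of the black soliton]{Orbital instability of the black soliton\\ in a regularized nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelinovsky and Plum proved that the black soliton of the regularized defocusing nonlinear Schr\"odinger equation is spectrally stable exactly when the regularization parameter satisfies $\epsilon\le(5/8)^{1/4}$. They left orbital stability open. We prove that the black soliton is orbitally unstable for every $\epsilon>0$. Below the spectral threshold, a slowly moving soliton emits exponentially small radiation and accelerates. We construct a solution that leaves the black soliton at $t=-\infty$ with speed asymptotic to $\pi/(\epsilon^2\log|t|)$. At and above the threshold, we use a Lyapunov functional.
\end{abstract}

\maketitle

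\section{Introduction}

The black soliton $\vp(x)=\tanh x$ is the standing wave of the defocusing nonlinear Schr\"odinger (NLS) equation whose intensity vanishes at one point. It is also a steady state of the regularized equation
\begin{equation}\label{nls}
i(1-\epsilon^2\partial_x^2)u_t+u_{xx}+2(1-|u|^2)u=0,\qquad u:\R\times\R\to\C,
\end{equation}
a model with bounded dispersion relation that comes from laser optics \cite{DLS}. The conserved energy and the associated distance to the orbit of $\vp$ are
\begin{gather*}
E(u)=\int_\R\big[|u_x|^2+(1-|u|^2)^2\big]dx,\\
\sd(u)=\inf_{v=e^{i\theta}u(\cdot+X)}\Big(\|v'-\vp'\|+\big\||v|^2-\vp^2\big\|+\|(v-\vp)\sech x\|\Big),
\end{gather*}
where $\|\cdot\|$ is the norm of $L^2(\R)$.

For $\epsilon=0$ the black soliton is orbitally stable \cite{BGSS,GP,GS}, and even asymptotically stable \cite{GS}. Orbital stability also holds in a class of quasilinear models \cite{LQ}. For regularized equations with a focusing nonlinearity, stable bound states were obtained in \cite{AA}.

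For \eqref{nls}, Pelinovsky and Plum \cite{PP} proved that $\vp$ is spectrally stable if $0<\epsilon\le\epsilon_0$ and spectrally unstable if $\epsilon>\epsilon_0$, where
\[
\epsilon_0=(5/8)^{1/4}.
\]
They left orbital stability open, noting that the momentum is not controlled by the energy. Our main result answers this question in the negative, for all values of the parameter.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\eta>0$ with the following property. For every $\delta>0$ there is $v_0\in C_c^\infty(\R)$ with
\begin{equation}\label{small}
\|v_0\|_{L^\infty}+\|v_0'\|_{H^1}+\big\||\vp+v_0|^2-\vp^2\big\|<\delta
\end{equation}
such that the solution of \eqref{nls} with $u(0)=\vp+v_0$ satisfies $\sd(u(t))\ge\eta$ for some $t>0$.
\end{theorem}

The next two results describe the instability on the two sides of the threshold.

\begin{theorem}\label{drift}
Let $0<\epsilon<\epsilon_0$. Equation \eqref{nls} has a finite energy solution on an interval $(-\infty,t_*]$ such that $\sd(u(t))\to0$ as $t\to-\infty$ and, locally uniformly in $y$,
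\[
e^{-i\theta(t)}u(t,X(t)+y)=\vp(y)+\frac{i\pi}{\log|t|}\Big(1+\frac1{2\epsilon^2}-\frac32\sech^2y+o(1)\Big).
\]
Here $\theta$ and $X$ are real, and $\dot X(t)\sim\pi/(\epsilon^2\log|t|)$.
\end{theorem}

\begin{theorem}\label{above}
Let $\epsilon\ge\epsilon_0$. There is $\eta>0$ such that every solution in $\vp+H^3(\R)$ with $E(u)<E(\vp)$ satisfies $\sd(u(t))\ge\eta$ for some $t>0$.
\end{theorem}

\begin{remark}
A soliton of small speed $\dot X$ resonates with the linear wave of wavenumber $k\approx1/(\epsilon^2\dot X)$. It leaves behind a wave train of amplitude proportional to $ke^{-\pi k/2}$. Faster dark solitons have less energy, so this loss accelerates the soliton. The time scale is $k^{-6}e^{\pi k}$, which is consistent with the stable behavior seen in the simulations of \cite{PP}.
\end{remark}

Radiation from dark solitons under third-order dispersion was studied formally in \cite{Kar,AKM}. A related instability of linearly stable states is described in \cite{KPS}, and a model problem for radiating solitary waves is analyzed in \cite{Wr}. Our proof uses several known ideas. We treat the resonant frequency by a solvability condition, as Beale did \cite{Be}. The radiation amplitude is found by a rigorous version of the Fourier method of \cite{AY}; see \cite{WCL} for bright solitons. We iterate on shrinking complex domains as in \cite{Ne}, and we deduce instability from a very accurate approximate solution as in \cite{Gr}. Theorem \ref{above} adapts the Lyapunov method of \cite{GSS} and the treatment of degenerate cases in \cite{CP,Ma}.

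Section \ref{s2} introduces slowly moving profiles, and Section \ref{s3} computes their radiation. Section \ref{s4} constructs an approximate radiating solution. Sections \ref{s5} and \ref{s6} prove the theorems for $\epsilon<\epsilon_0$ and $\epsilon\ge\epsilon_0$, respectively. Section \ref{s7} lists some remaining questions.

\section{Conservation laws and slowly moving profiles}\label{s2}

From now on time is measured in units of $\epsilon^2$. Put
\[
\gamma=\epsilon^{-2},\quad \Delta=\gamma^2-\tfrac85,\quad B=\gamma-\partial_x^2,\quad f(u)=2(1-|u|^2)u,\quad s=\vp'=\sech^2 .
\]
Then $\epsilon<\epsilon_0$ means $\Delta>0$. The equation and its traveling wave reduction are
\[
\cN(u):=iBu_t+u_{xx}+f(u)=0,\qquad \cN_c(Q):=-icBQ'+Q''+f(Q)=0.
\]
We write $\la F,G\ra=\re\int F\bar G$ and $\hat F(\xi)=\int Fe^{-i\xi y}dy$.

By \cite[Theorems 1 and 3]{PP}, the equation is locally well posed in $\vp+H^N$ for $N\ge1$, and $E$ is conserved. The energy bounds $\|u\|_{L^\infty}$ and the $H^1$ norm of $u_t=iB^{-1}(u_{xx}+f(u))$. Higher norms grow at most exponentially, so solutions are global. For every smooth $u$,
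\begin{equation}\label{laws}
\im(\bar u\,\cN(u))=\fm_t+\fj_x,\qquad -2\re(\bar u_t\,\cN(u))=\fe_t+\ff_x,
\end{equation}
where
\begin{align*}
\fm&=\tfrac12\big(\gamma(|u|^2-1)+|u_x|^2\big),& \fj&=\im(\bar uu_x)-\re(\bar uu_{xt}),\\
\fe&=|u_x|^2+(1-|u|^2)^2,& \ff&=-2\re(\bar u_tu_x)-2\im(\bar u_tu_{xt}).
\end{align*}

The linearized operators at $\vp$ are $L_+=-\partial^2+4-6s$ and $L_-=-\partial^2-2s$. The first has kernel $s$ and is coercive on $H^1\cap s^\perp$. The solutions of $L_-V=0$ are spanned by $\vp$ and $y\vp-1$. The following computation is \cite[Lemma 3.2]{PP} in our units:
\begin{equation}\label{V1}
V_1=\tfrac12(\gamma+2)-\tfrac32s,\qquad L_-V_1=-Bs,\qquad \la V_1,Bs\ra=\Delta .
\end{equation}
Let $q(V)=\int(V'^2-2sV^2)$ on the real Hilbert space $\mathcal E$ with squared norm $\int(V'^2+sV^2)$. The space $C_c^\infty$ is dense in $\mathcal E$. For the associated bilinear form,
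\[
q(V,1)=-2\la V,s\ra,\qquad q(V,V_1)=-\la V,Bs\ra,\qquad q(V_1)=-\Delta.
\]

\begin{lemma}\label{form}
If $q(V_*)<0$, then $q$ is coercive on $\{V\in\mathcal E: q(V,V_*)=\la V,s\vp\ra=0\}$.
\end{lemma}

\begin{proof}
The problem $-V''=\lambda sV$ is Legendre's equation in the variable $\vp$. Its eigenvalues are $0,2,6,\dots$. Thus $q$ has one negative direction, has kernel $\vp$, and is coercive on the remaining eigenspaces. The assertion follows.
\end{proof}

We shall need complex values of the parameters. In that case a function means a pair $(u,u^*)$ in which $u^*$ replaces $\bar u$. Every equation comes with its formal conjugate, and $|u|^2$, $\re$, $\im$ are read accordingly inside equations.

For $\frac14\le\nu\le\frac32$, let $H^N_\nu$ consist of the $F$ with $F\cosh\nu y\in H^N$. Let $\kappa=1/c$ have large real part and $|\im\kappa|\le\frac15$. Set $g(y)=\pi^{-1/2}e^{-y^2}$ and
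\[
\widehat{T_cF}(\xi)=\frac{\hat F(\xi)-\hat F(\kappa)\hat g(\xi-\kappa)}{1-c\xi}.
\]
The operator $T_c$ is a left inverse of $1+ic\partial$. We have $|\hat F(\kappa)|\lesssim|c|^N\|F\|_{H^N_\nu}$, and $|1-c\xi|\gtrsim|c|(1+|\xi-\kappa|)$ on $\im\xi=\pm\nu$. Hence
\begin{equation}\label{T}
|c|\,\|T_cF\|_{H^N_\nu}+\|T_cF\|_{H^{N-1}_\nu}+|c|^{-1}\|T_cF-F\|_{H^{N-2}_\nu}\lesssim\|F\|_{H^N_\nu}.
\end{equation}

\begin{lemma}\label{profile}
There are $\alpha,\beta\in\C$ and $R\in H^N_{3/2}$, holomorphic in $\kappa$, such that $Q_c=\vp\cos\beta+i\sin\beta+R$ and $Q_c^*(y)=-Q_c(-y)$ satisfy
\begin{equation}\label{defect}
\cN_c(Q_c)=\alpha e^{i\kappa y}g(y).
\end{equation}
For real $c$ we have $Q_c^*=\bar Q_c$. The pair $(\beta,R)$ has an asymptotic expansion to all orders in $c$, which gives
\begin{equation}\label{expansion}
Q_c\sim\vp+icV_1+c^2U_2+ic^3V_3+\cdots,\qquad E(Q_c)=E(\vp)-\Delta c^2+O(c^4),
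\end{equation}
with real odd $U_j$ and real even $V_j$. This remains true if the norms carry the Fourier weight $e^{5|\xi|/4}$. The construction also works on the lines $y\in\lambda\R$, for $\lambda$ near $1$ with $|\im\lambda\kappa|<\frac15$, and gives the same $\alpha$, $\beta$ and $E(Q_c)$.
\end{lemma}

\begin{proof}
Equation \eqref{defect}, with $\alpha$ free, is equivalent to $Q''+T_c(f(Q)-ic\gamma Q')=0$. By \eqref{T}, this is a $C^1$ perturbation of size $O(c)$ of the equation for $c=0$. Write $R=U+iV$ with $U$ odd and $V$ even. The linearization at $c=0$ is $-L_+U-iL_-(V+\beta)$. By variation of constants it is an isomorphism $\C\times H^N_\nu\to H^{N-2}_\nu$, because $L_+$ has no odd bounded null solution and $L_-$ has no even one. The contraction principle gives $Q_c$, and uniqueness gives the reality property.

The same isomorphism produces a formal series whose truncations have residuals of arbitrarily high order. This series is therefore the expansion of $Q_c$. For the series,
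\begin{equation}\label{dE}
\partial_cE(Q_c)=-2c\la iBQ_c',\partial_cQ_c\ra,
\end{equation}
which with \eqref{V1} gives the expansion of $E$.

The argument applies to functions holomorphic in $|\im y|<\frac54$, since $\frac54<\frac\pi2$ and \eqref{T} is unaffected by the Fourier weight. It also applies after the substitution $y=\lambda y'$. The resulting $\alpha,\beta,E$ are holomorphic in $\lambda$ and constant for real $\lambda$, hence constant.
\end{proof}

We denote the limits of $Q_c$ at $\pm\infty$ by $Q_\pm=\pm e^{\pm i\beta}$.

\section{The amplitude of the radiation}\label{s3}

The first lemma shows that the defect in \eqref{defect} does not vanish.

\begin{lemma}\label{stokes}
There is $C_*>0$ such that $\alpha=-2\pi i(C_*+o(1))\kappa^2e^{-\pi\kappa/2}$ as $\re\kappa\to\infty$, uniformly in each smaller strip.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Put $K=\re\kappa$, $Q_1=\vp\cos\beta+i\sin\beta-\frac32ics$ and $R_1=Q_c-Q_1$. Then $R_1=O(K^{-2})$ in the norms of Lemma \ref{profile}, and
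\begin{equation}\label{fourier}
\xi^2(1-c\xi)\hat R_1(\xi)=\hat H(\xi)-\hat H(\kappa)\hat g(\xi-\kappa),\qquad\alpha=\hat H(\kappa),
\end{equation}
where $H=\cN_c(Q_1)-ic\gamma R_1'+f(Q_1+R_1)-f(Q_1)$.

For real $\xi$ let $F^\sharp(\xi)=\frac1{2\pi}\sup_{|\eta|\le1}|\hat F(\xi+i\eta)|$ and $E_j=\la\xi\ra^je^{-\pi|\xi|/2}$, where $\la\xi\ra=(1+\xi^2)^{1/2}$. Since $\hat\vp=-i\pi/\sinh(\pi\xi/2)$,
\[
(FG)^\sharp\le F^\sharp*G^\sharp,\qquad(\vp F)^\sharp\le F^\sharp+CE_0*F^\sharp,\qquad s^\sharp\le(|\xi|+C)E_0 .
\]
For the second inequality, evaluate $\hat\vp$ on one of the lines $\im\xi=\pm1$.

Let $L$ be large, $\lambda=K/L$ and $1\le\sigma\le\frac\pi2-\frac1\lambda$. Define
\begin{gather*}
\mathsf p=\la\xi\ra^2\Big(1+\frac{|\xi|}{4\lambda}\Big)^{-4},\qquad
\sm=\mathsf p\exp\big(-\sigma\min(|\xi|,K)-\tfrac12(|\xi|-K)_+\big),\\
\varpi=\max\Big(1,\frac K{\la|\xi|-K\ra}\Big),\qquad D=K^2\sup_\xi\frac{R_1^\sharp}{\varpi\sm}.
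\end{gather*}
For large $K$, and with constants independent of $L$ and $\sigma$,
\begin{equation}\label{conv}
\begin{gathered}
E_j*(\varpi\sm)\lesssim\la\xi\ra^{j+1}\sm\quad(|\xi|\le K/2),\qquad E_j*(\varpi\sm)\lesssim K\lambda^j\sm\quad(j\ge1),\\
E_j*(\la\xi\ra\sm)\lesssim\lambda^j\la\xi\ra^2\sm,\qquad(\varpi\sm)*(\varpi\sm)\lesssim\lambda^2\la\xi\ra\sm,\\
(\la\xi\ra\sm)*(\varpi\sm)\lesssim\lambda^2\la\xi\ra^2\sm .
\end{gathered}
\end{equation}
To check these, write $0\le\xi=\xi_1+\xi_2$. If $\xi\le K$ and $\xi_1,\xi_2\ge0$, use
\[
e^{-\pi\xi_1/2}\sm(\xi_2)\lesssim e^{-\xi_1/2\lambda}\sm(\xi),\quad
\sm(\xi_1)\sm(\xi_2)\lesssim\mathsf p(\min\xi_i)\sm(\xi),\quad\varpi(\xi_2)\lesssim K/\la\xi_1\ra,
\]
together with $\mathsf p\lesssim\lambda^2$ and $\int\mathsf p/\la\xi\ra\lesssim\lambda^2$. In the other regions the exponentials supply an extra factor that absorbs the polynomial losses. It is $e^{-|\xi_1|}$ if $\xi_1<0$, it is $e^{-(\xi-K)/2}$ if $\xi_1,\xi_2\le K<\xi$, and it is $e^{-\min(\xi_1,K)/2}$ if $\xi_1\ge0$ and $\xi_2>K$.

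We now estimate $H^\sharp$ in units of $K^{-2}\la\xi\ra^2\sm$. The source $\cN_c(Q_1)$ is a polynomial in $\vp$ of degree six that vanishes at $\vp=\pm1$. Its coefficients are $O(c^2)$ and the leading one is $O(c^3)$. It therefore contributes $O(1)$. By \eqref{conv}, the nonlinear terms contribute $O(D^2/L^2+D^3/L^4)$.

The main linear term is $4sR_1+2sR_1^*$. The other linear terms are bounded by
\[
C(1+|\xi|/K)\tilde R+C(E_2/K+E_3/K^2)*\tilde R,\qquad\tilde R=DK^{-2}\varpi\sm .
\]
Fix a small $\delta$ and a large $M$. On $|\xi|\ge\delta K$, the linear terms contribute $O(D/(L\delta^2))$. On $M\le|\xi|\le\delta K$ they contribute at most $(\frac12+C\delta+C/M)D$. Indeed, $(1+\xi/4\lambda)^{-4}e^{\xi/\lambda}$ is increasing for $\xi\geq0$, and $6\int_0^\xi(\xi-\xi')\xi'^2d\xi'=\xi^4/2$.

Insert these bounds in \eqref{fourier}. Near $\xi=\kappa$ use the maximum principle. On $|\xi|\le\delta K$ the Gaussian term is negligible, and on $|\xi|\le M$ use $R_1=O(K^{-2})$. For large $L$ we obtain
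\[
D\le C_1+\tfrac34D+C(D^2/L^2+D^3/L^4),
\]
with $C_1$ independent of $L$. By Lemma \ref{profile}, $D$ is finite and continuous in $\sigma$, and we may assume $D\le C_1$ at $\sigma=1$. So $D\le5C_1$ up to $\sigma=\frac\pi2-\frac LK$, once $L$ is fixed large enough. In particular,
\begin{equation}\label{upper}
|\alpha|\lesssim K^2e^{-\pi K/2},\qquad R_1^\sharp\lesssim K^{-2}\la\xi\ra^2\varpi e^{-\pi|\xi|/2}\quad(|\xi|\le K).
\end{equation}

\emph{The limit.} By \eqref{upper} and Vitali's theorem, it suffices to consider real $\kappa$. For $0<\zeta<1$ put
\[
p^\kappa_\pm(\zeta)=\pm\frac i{2\pi}e^{\pi\kappa\zeta/2}\hat Q_c(\pm\kappa\zeta)=1\pm\tfrac32\zeta+O\Big(\frac{\zeta^2}{1-\zeta}\Big)+o(1).
\]
Consider the convolution that gives $\widehat{Q_c^2Q_c^*}(\xi)$ at $\xi=\kappa\zeta$. Smoothly removing the frequencies below $1$ from each factor changes it by $O(\kappa\log\kappa)e^{-\pi\xi/2}$. Here we use the bounds just proved. They also control $\xi$-derivatives, which handles the singularity of $\hat Q_c$ at the origin. With this truncation, and with $*$ denoting convolution on $[0,\zeta]$, equation \eqref{defect} gives
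\begin{equation}\label{volterra}
\begin{gathered}
\zeta^2(1\mp\zeta)p^\kappa_\pm=2p^\kappa_\pm*p^\kappa_\pm*p^\kappa_\mp+o(1),\\
\alpha=-2\pi i\kappa^2e^{-\pi\kappa/2}\big[2(p^\kappa_+*p^\kappa_+*p^\kappa_-)(1)+o(1)\big].
\end{gathered}
\end{equation}
The truncated functions are $O((1-\zeta)^{-1})$. The resulting majorant is integrable on the simplex $\zeta_1+\zeta_2+\zeta_3=1$.

Let $P(\zeta)=\limsup_{\kappa,\kappa'\to\infty}\max_\pm|p_\pm^\kappa-p_\pm^{\kappa'}|$. Then $P=O(\zeta^2)$ near zero. By Fatou's lemma, on compact subsets of $[0,1)$,
\[
\zeta^2P(\zeta)\le(6+C\zeta)\int_0^\zeta(\zeta-\zeta')P(\zeta')\,d\zeta' .
\]
The constant $\frac12$ found above shows that $P=0$ near zero. Gronwall's lemma then gives $P=0$ on $(0,1)$.

So $p_\pm^\kappa\to p_\pm$. The limits are continuous, satisfy the first line of \eqref{volterra} without error, and equal $1$ at zero. They are positive on $[0,1)$, because at a first zero of either one the right side would be positive. Hence $C_*=2(p_+*p_+*p_-)(1)$ is finite and positive.
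\end{proof}

We next convert the defect into an outgoing wave. Parametrize the speed by the resonant wavenumber $k$, with $|\im k|\le\frac16$:
\[
\omega(k)=\frac{k\sqrt{k^2+4}}{k^2+\gamma}=1+O(k^{-2}),\qquad c=\frac{\omega(k)}k,\qquad\kappa=k+O(k^{-1}).
\]
We work on the line where $S=ky$ is real. The linearization of $\cN_c$ at a constant state $(u_\infty,u_\infty^{-1})$ annihilates the pair
\begin{equation}\label{wave}
Z=\big(Ae^{i\theta}+\sigma u_\infty^2A^*e^{-i\theta},\ A^*e^{-i\theta}+\sigma u_\infty^{-2}Ae^{i\theta}\big),\qquad\sigma=\frac{-2}{k\sqrt{k^2+4}+k^2+2},
\end{equation}
when $\theta=S$. Let $\cL$ be the linearization of $\cN_c$ at $Q=Q_c$. Consider functions
\begin{equation}\label{W}
W=w+ijQ\,1_{S>0}+Z\,1_{S<0},\qquad\int(W+W^*)s\,dy=0,
\end{equation}
where $u_\infty=Q_-$, $j\in\C$, and $w$ is in $H^3_\nu$ on each half-line.

\begin{lemma}\label{linear}
Let $\frac14\le\nu\le1$ and $F\in H^0_\nu$, and prescribe the jumps of $W,W',W''$ at zero. There are unique $w,j,A,A^*,\lambda_1,\lambda_2$ such that \eqref{W} holds and
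\[
\cL W=F+\lambda_1is\vp+\lambda_2s\qquad(S\ne0).
\]
The solution operator is holomorphic in $k$ at fixed $S$, and its norm is $O(|k|^C)$. For $F=-\cN_c(Q)$ and zero jumps, the amplitudes $A=a(k)$ and $A^*=a^*(k)$ are both of the form $(2\pi C_*+o(1))ke^{-\pi k/2}$.
\end{lemma}

\begin{proof}
Subtracting a compactly supported function removes the jumps. By changing $w$ we may replace the indicator functions by $\chi_\pm=(1\pm\vp)/2$.

First omit $Z$. Allow defects proportional to $e^{\pm i\kappa y}g$ in the two equations, that is, apply $T_c$ and its conjugate. By \eqref{T}, the resulting problem for $w\in H^2_\nu$ is an $O(c)$ perturbation of
\[
-L_+U-\lambda_2s=F_1,\qquad\int Us=0,\qquad-L_-(V+j\chi_+\vp)-\lambda_1s\vp=F_2 .
\]
This system is uniquely solvable. Indeed, $L_-$ is injective on $H^2_\nu$, and its cokernel is spanned by $\vp$ and $y\vp-1$. The pairings of $s\vp$ and of $L_-(\chi_+\vp)$ with these two functions are $(\frac23,0)$ and $(0,1)$. So the solution is $O(|k|\,\|F\|_{H^0_\nu})$ in $H^2_\nu$, and the first defect is $-\hat F(\kappa)+O(\|F\|_{H^0_\nu}/|k|)$.

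Now replace $F$ by $F-\cL(\chi_-Z)$. The first component of $\cL(\chi_-Z)$ is $-ikA\chi_-'e^{iky}+O(|A|+|A^*|)$ in $H^0_\nu$. The first defect becomes
\[
-\hat F(\kappa)+ikA+O\big(|A|+|A^*|+\|F\|_{H^0_\nu}/|k|\big),
\]
and the second is analogous. A unique choice of $A,A^*$ makes both vanish. The equation then gives the $H^3_\nu$ bound. Finally $a=(i\alpha/k)(1+O(1/k))$ and $a^*(k)=\overline{a(\bar k)}$, so Lemma \ref{stokes} applies.
\end{proof}

\section{An approximate radiating solution}\label{s4}

In this section $\Delta>0$, $|t|$ is large, and $\ell=\log|t|$.

\begin{proposition}\label{approx}
There is $m$ such that the following holds for every $N$. For large negative $t$ and $|x|\le|t|^{3/2}$ there is a function
\[
u_a=e^{i\vt(t,x)}\big(Q_{c(t)}(x-X(t))+r(t,x)\big),\qquad c=\dot X,
\]
with $\vt$ and $X$ real, such that as $t\to-\infty$:
\begin{itemize}
\item[(i)] $\cN(u_a)=O(\exp(-|t|/\ell^{m+1}))$ in $C^N_x$;
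\item[(ii)] $c\sim\pi/\ell$, $\vt=o(1)$, and $\dot c,\vt_t,\vt_x,r,r_t$ are $O(|t|^{-1/3})$ in $C^N_x$;
\item[(iii)] $\|r\|_{H^2(|x|\le K|t|)}+\|\vt_x\|_{H^1(|x|\le K|t|)}\to0$ for each fixed $K$.
\end{itemize}
\end{proposition}

The solution consists of a core, a wave train behind it, and long sound waves on both sides. We find it by an iteration in which every step halves the error and shrinks a complex domain by $\Lambda=\ell^m$. Below, $\ell^C$ denotes a power whose exponent does not depend on $m$. We first choose $m$ large, and then take the iteration index $n\ge n_0$ with $n_0$ large.

\subsection*{The leading order law}
Evaluate \eqref{laws} on a constant state perturbed by the wave \eqref{wave}. The linear part of $\fj-c\fm$ and the quadratic part of $\ff-c\fe$ are then independent of $\theta$. The first has mean zero, so it vanishes. The second equals $-\varkappa(k)AA^*$ with $\varkappa\sim k$.

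By \eqref{expansion} and Cauchy's estimate, $\partial_kE(Q_c)\sim2\Delta k^{-3}$. The leading order energy balance is therefore
\begin{equation}\label{law}
\dot k=-\frac{\varkappa aa^*}{\partial_kE(Q_c)}=-(C_0+o(1))k^6e^{-\pi k},\qquad C_0=\frac{2\pi^2C_*^2}\Delta>0 .
\end{equation}
Integration gives $t(k)\sim-e^{\pi k}/(\pi C_0k^6)$, and $\log(-t(k))$ has derivative $\pi+o(1)$. So \eqref{law} has a holomorphic solution $\cK(t)$ for large $|t|$ with $|\arg(-t)|\le\frac14$. It is real for real $t$, and
\begin{equation}\label{K}
\begin{gathered}
\pi\cK=\ell+6\log\ell+O(1),\qquad|\im\cK|<\tfrac1{10},\\
|a(\cK)|\asymp|a^*(\cK)|\asymp\ell^{-2}|t|^{-1/2}.
\end{gathered}
\end{equation}

\subsection*{Domains}
The signs $+$ and $-$ refer to the regions in front of and behind the soliton. Let $\Gamma_n^\pm=\{S\in\C:|\arg(\pm S)|\le(1+1/n)/100\}$. For $|t|\geq3$ put
\begin{gather*}
d_n(t,S)=-\re t-10|\im t|-100\dist(S,\Gamma_n^\pm)-(n-1)\Lambda,\\
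D_n^\pm=\{d_n\ge\Lambda\},\qquad\Sigma_n=\{t:(t,0)\in D_n^\pm\},\qquad\tilde\ell=\log(|t|+|S|).
\end{gather*}
On $D_n^\pm$ the gradient of $n\Lambda$ is $O(1/\ell)$. For $d=d_n$ define the weight
\[
h=\ell^{-3/4}|t|^{-1/2}+\Lambda^{2/5}/d .
\]
It satisfies
\begin{equation}\label{h}
1/d\le\Lambda^{-2/5}h,\qquad h\lesssim\Lambda^{-3/5},\qquad h^2\lesssim\ell^{-3/2}/d .
\end{equation}
We need two geometric facts.

\smallskip
(G1) \emph{The polydisc with center in $D_{n+1}^\pm$ and radii $d_{n+1}/C$ in $t$ and $d_{n+1}\tilde\ell/(C\ell)$ in $S$ lies in $D_n^\pm$. On it, $d_n$ is at least half the value of $d_{n+1}$ at the center.}

For $|S|\le|t|^4$ this is Lipschitz continuity. For $|S|>|t|^4$ the second radius is less than $|S|^{1/3}$, while the gap between the cones is $\gtrsim|S|/n^2\ge|S|^{1/2}$. The same statement holds for half steps in $n$.

\smallskip
Call a path from $(t,S)\in D_n^\pm$ \emph{admissible} if it has one of the forms
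\begin{align*}
S(p)&=(1-p)S,& t'(p)&=\mp\varpi(p)S,&&0\le p\le1,\\
S(p)&=S\pm p,& t'(p)&=-\varpi(p),&&p\ge0,
\end{align*}
where $|\varpi|\le2$ and $|\arg\varpi|\le1/100$.

\smallskip
(G2) \emph{Along an admissible path, $d_n$ increases by at least $|dt|/2$.}

For the first type, write $S=S_0+S_1$, with $S_0$ the nearest point of the cone. The first three terms of $d_n$ increase at a rate of at least $0.69|\varpi S_0|+78|S_1|$. For the second type the distance to the cone does not increase.

It follows that the path stays in $D_n^\pm$, and that $|t(p)|$ is comparable to $|t|$ plus the length of the $t$-path. Consequently $h$ is bounded by a constant times its initial value, and
\begin{equation}\label{int}
\int\ell^{-3/2}d^{-1}|dt|\lesssim\ell^{-1/2},
\end{equation}
where the right side is taken at the initial point.

\subsection*{Coordinates}
Let $\tau$ be holomorphic on $\Sigma_n$ with $|\tau|\le|t|/10$. Put $k_0(t)=\cK(t+\tau(t))$ and $c=\omega(k_0)/k_0$. On $D_n^-$ define $k$ and $\omega$ by
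\[
k=k_0(z),\qquad z=t+\frac S{\omega(k)-k\omega'(k)},\qquad\omega=\omega(k).
\]
The denominator is $1+O(k^{-2})$. By (G2) and Rouch\'e's theorem there is a unique holomorphic solution with $|z-t-S|\le|S|/100$. On $D_n^+$ put
\[
k=k_0(t-S),\qquad\omega=k\big(c(t)+1/k_0(t)\big)-1 .
\]
On both sides $\partial_t(1/k)=\partial_S(\omega/k)$, and $(k,\omega)=(k_0,\omega(k_0))$ at $S=0$. If $\dot X=c$ and $x=X(t)+\int_0^SdS/k$, then the derivatives in $x$ and $t$ become the commuting vector fields
\[
\cX=k\partial_S,\qquad\cT=\partial_t-\omega\partial_S .
\]
On functions that also depend periodically on a phase $\theta$, to be evaluated at $\theta=S$, they act as $\cX+k\partial_\theta$ and $\cT-\omega\partial_\theta$. These commute as well. We call $\partial_t$ and $\partial_S$ at fixed $\theta$ \emph{slow} derivatives.

By \eqref{K}, $|k|\asymp\tilde\ell$ and $|\omega|\lesssim\tilde\ell/\ell$, and $k$ has bounded oscillation on the polydiscs of (G1). Cauchy's estimate gives the following rule on $D_{n+1}^\pm$, with $d=d_{n+1}$:
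\begin{equation}\label{cost}
\partial_t,\ \partial_S,\ \cT\ \text{ cost a factor }1/d,\qquad\cX\ \text{ costs a factor }\ell/d .
\end{equation}
Slow derivatives of $k$ of order $p\ge1$ are $O(d^{-p})$.

\subsection*{The ansatz}
Away from the core we use
\[
u^+=e^{i\Theta^+}(1+\rho^+),\qquad u^-=-e^{i\Theta^-}(1+\rho^-)+Z+Y .
\]
Here $Z$ is given by \eqref{wave}, with $k=k(t,S)$, $u_\infty=-e^{i\Theta^-}$ and amplitudes $A(t,S)$, $A^*(t,S)$. The function $Y=Y^{(1)}+Y^{(2)}$ is periodic in $\theta$. The part $Y^{(1)}$ has only the harmonic $e^{-i\theta}$ in its first component and only $e^{i\theta}$ in its second. The part $Y^{(2)}$ has only harmonics $|p|\ge2$. We measure $Y$ by $\sum|p|^3|Y_p|$.

Put $\vt^\pm=\Theta^\pm\mp\beta$, where $\beta$ corresponds to $k_0(t)$. Write
\[
A_0=a(k_0)+b(t),\qquad A(t,S)=(A_0e^{i\vt^-})(t+S,0)+\tilde A(t,S),\qquad\tilde A(t,0)=0 .
\]
For real $S$ with $\pm S>0$, the full ansatz is
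\begin{equation}\label{ansatz}
u=u^\pm|_{\theta=S}+e^{i\vt^\pm}\big(Q-Q_\pm+w(t,S)\big),\qquad Q=Q_c(S/k_0).
\end{equation}
We also introduce a phase mismatch $j(t)$ and mass potentials $\mu^\pm(t,S)$.

Let $\mathbf U$ be the collection of all unknowns, including the starred ones. They are holomorphic on $\Sigma_n$ or $D_n^\pm$, except that $w$ is holomorphic in $t$ only. Let $\|\mathbf U\|_n$ be the supremum of their sizes divided by the following weights, in which $\tilde h(t,S)=h(t+S,0)\lesssim h(t,S)$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c|c}
\tau&b&j,\ w&\Theta^\pm,\ \mu^\pm&\rho^\pm&\tilde A&Y^{(1)}&Y^{(2)}\\\hline
|t|/10&\Lambda^{-1/5}h&\Lambda^{1/20}h&\ell^{-1/4}&1/d&\tilde h/\tilde\ell&\tilde h/(\tilde\ell d)&(\tilde h/\tilde\ell)^2
\end{array}
\]
The size of $w(t)$ is
\[
\|e^{\nu_n(t)|S|}w\|_{H^3(\R\setminus0)},\qquad\nu_n(t)=\ell^{-2}\big(\ell+\log d_n(t,0)\big).
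\]
Note that $\frac14\le|k_0|\nu_n\le1$, as Lemma \ref{linear} requires. For $t\in\Sigma_{n+1}$,
\begin{equation}\label{spare}
\nu_n(t')\ge\nu_{n+1}(t)+\frac\Lambda{C\ell^2d_{n+1}(t,0)}\qquad\text{if }|t'-t|\le\Lambda/C .
\end{equation}
The norms decrease with $n$. On the polydiscs of (G1), the weights of level $n$ are bounded by a constant times those of level $n+1$ at the center.

\subsection*{The iteration}
Let $\|\mathbf U\|_n\le1$. We now write the equations and use them to define a new collection $\Phi_n(\mathbf U)$ on the domains of level $n+1$. In each equation one linear operator is inverted, and all other terms are evaluated at $\mathbf U$. The weights below are those of level $n+1$. By \eqref{K}, $|A|\lesssim\tilde h/\tilde\ell$.

\medskip
\emph{(a) Oscillating harmonics.} We require the nonzero harmonics of $\cN(u^-)$ to vanish. The differential part of $\cN$ is
\begin{equation}\label{op}
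i\gamma\partial_t-\partial_x^2(i\partial_t-1).
\end{equation}
With slow derivatives omitted, the linearization at $u_\infty$ annihilates $Z$. Its diagonal entries on the harmonic $p$ are $\pm p\omega(\gamma+p^2k^2)-p^2k^2-2$. On the harmonics present in $Y$ they have modulus $\gtrsim|k|^2|p|^3$. We define the new $Y$ by dividing by them.

Terms with a slow derivative contain at most two $\theta$-derivatives. The terms that come from $f$ gain the factor $k^{-2}$, and so do the slow derivatives of $\sigma A$. A product of two first harmonics has no first harmonic. Hence, by \eqref{h} and \eqref{cost}, the new $Y^{(1)}$ and $Y^{(2)}$ are $O(\ell^{-2})$ times their weights.

The harmonic $e^{i\theta}$ of the first component remains. On it, $i\partial_t-1$ acts as $i\cT+\omega-1$, and $\omega-1=O(k^{-2})$. Dividing by $i(\gamma+k^2)$, we see from \eqref{op} that its equation has the form
\[
(\partial_t-\partial_S)\tilde A=O\big(\ell^{-2}d^{-1}+d^{-2}\big)\,\tilde h/\tilde\ell .
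\]
We integrate from $(t+S,0)$. On this admissible path $\tilde h$ is constant and $\tilde\ell$ varies by a bounded factor. By \eqref{int}, the new $\tilde A$ is $O(\ell^{-1/2})$ times its weight.

\medskip
\emph{(b) The core.} With $s$ and $\vp$ evaluated at $S/k_0$, we require
\begin{equation}\label{core}
\begin{gathered}
e^{-i\vt^\pm}\big(\cN(u)-\cN(u^\pm)\big)=\lambda_1is\vp+\lambda_2s\qquad(\pm S>0),\\
e^{ij}e^{-i\vt^+}\partial_x^pu|_{S=0+}=e^{-i\vt^-}\partial_x^pu|_{S=0-}\qquad(p=0,1,2).
\end{gathered}
\end{equation}
Define $W$ by \eqref{W}, with wavenumber $k_0$ and amplitude $A_0$, and impose the normalization there. Then \eqref{core} reads
\[
\cL W=-\cN_c(Q)+\mathcal R+\lambda_1is\vp+\lambda_2s,
\]
with prescribed jumps. We claim that $\mathcal R$, in the weighted $L^2$ norm, and the jumps are $O(\ell^C\Lambda^{-2/5}h)$.

The coefficients of \eqref{op}, conjugated by $e^{i\vt^\pm}$, differ from their frozen values by
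\[
O\big(\ell^Cd^{-1}(1+|S|)(1+|S|/d)^C\big).
\]
These differences and the terms containing $\partial_t$ contribute $O(\ell^C/d)$ when they act on $Q-Q_\pm$, which decays faster than the weight requires. By \eqref{spare}, they contribute $O(\ell^C\Lambda^{-1}\Lambda^{1/20}h)$ when they act on $w$.

For the cubic term, put $v=e^{-i\vt^\pm}u^\pm-Q_\pm=O(h)$. Then
\begin{align*}
f(Q+w+v)-f(Q_\pm+v)={}&f(Q)+f'(Q)w+(f'(Q)-f'(Q_\pm))v\\
&+O\big(|w|^2+|w||v|+|Q-Q_\pm||v|^2\big).
\end{align*}
Here $v$ differs from the wave in $W$ by $O((1+|S|)/d)$. The quadratic errors are $O(\ell^C\Lambda^{1/10}h^2)$, and so is $\cL(ijQ)=ij\cN_c(Q)$. Likewise the jumps are $O(\ell^C(1/d+\Lambda^{1/10}h^2))$. The claim follows from \eqref{h}.

Lemma \ref{linear} now defines the new unknowns, with
\[
w,\ j=O(\ell^Ch),\qquad b=O(\ell^C\Lambda^{-2/5}h).
\]
The multipliers $\lambda_1,\lambda_2$ will be removed by the balance laws imposed in (c) and (d).

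\medskip
\emph{(c) Sound waves and mass.} Let $[\cdot]_0$ denote the mean in $\theta$. On each side we require
\begin{equation}\label{mean}
\re\big[e^{-i\Theta}\cN(u^\pm)\big]_0=0,\qquad\cX\mu=[\fm(u^\pm)]_0,\qquad\cT\mu=-[\fj(u^\pm)]_0 .
\end{equation}
Since $k(Z+Y)=O(h)$ and $\ell^C/d^2\le h^2$, these equations read
\[
\gamma\cT\Theta+4\rho=r_1,\qquad\cX\mu=\gamma\rho+r_2,\qquad\cT\mu=-\cX\Theta-r_3,\qquad r_i=O(h^2).
\]
The first defines the new $\rho$, which is $O(\ell^{-1/4}/d)$. With $c_s=2/\gamma$, the other two become
\begin{equation}\label{sound}
(\cT\pm c_s\cX)(\Theta\pm c_s\mu)=r_1/\gamma+c_s^2r_2\mp c_sr_3,
\end{equation}
where both signs occur on each side.

The backward characteristics of \eqref{sound} are admissible paths, because $\omega/k=O(1/\ell)$ and $\arg k=o(1)$. On each side one family goes to infinity. We integrate the corresponding incoming invariant from infinity, with zero data. The other family ends at $S=0$. The boundary values of the two outgoing invariants are fixed by
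\begin{equation}\label{jump}
\Theta^+-\Theta^-=2\beta+j,\qquad\mu^+-\mu^-=M_c-\int_\R\fm(\vp)-\int_{-\infty}^t\big(J^--[J^-]_0\big)dt .
\end{equation}
Here
\[
M_c=\sum_\pm\int_{\pm S>0}\big(\fm(u)-\fm(u^\pm)\big)\frac{dS}k,\qquad J^\pm=(\fj-c\fm)(u^\pm)\big|_{S=0},
\]
and $J^-$ is taken at $\theta=0$ unless it is averaged.

We have $M_c=\int\fm(\vp)+O(1/\ell)$. The leading term of $J^-$ that is linear in $Z$ vanishes, as noted before \eqref{law}. So $J^--[J^-]_0=O(h^2)$. By \eqref{h} and \eqref{int}, the new $\Theta^\pm$ and $\mu^\pm$ are $O(\ell^{-1/2})$.

\medskip
\emph{(d) Energy.} Define $E_c$ and $F^\pm$ like $M_c$ and $J^\pm$, with $\fe,\ff$ in place of $\fm,\fj$. We require
\begin{equation}\label{energy}
\dot E_c=F^--F^+ .
\end{equation}
On $\Sigma_{n+1/2}$ we have $\tilde E:=E_c-E(Q_c)=O(\ell^C\Lambda^{1/20}h)$. So $\partial_t\tilde E=O(\ell^C\Lambda^{1/20}h/d)$ on $\Sigma_{n+1}$. Also
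\[
F^--F^+=-\varkappa A_0A_0^*+O\big(\ell^C(h/d+h^3)\big).
\]
By \eqref{law}, \eqref{K} and \eqref{h}, equation \eqref{energy} is equivalent to
\[
\dot\tau=\frac{F^--F^+-\partial_t\tilde E}{-\varkappa aa^*}-1=O\big(\ell^C\Lambda^{-1/5}|t|h^2\big).
\]
We integrate from the real vertex of $\Sigma_{n+1}$, first horizontally and then vertically. The new $\tau$ is $O(\ell^C\Lambda^{-1/5}|t|)$.

\medskip
For large $m$ and $n_0$, parts (a)--(d) show that
\begin{equation}\label{ball}
\|\mathbf U\|_n\le1\quad\Longrightarrow\quad\|\Phi_n(\mathbf U)\|_{n+1}\le\tfrac1{100}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{approx}]
All the operations above are holomorphic in $\mathbf U$. By \eqref{ball} and Cauchy's estimate on complex lines, $\Phi_n$ has Lipschitz constant at most $\frac12$ on the ball of radius $\frac12$. The maps $\Phi_n$ and $\Phi_{n-1}$ differ only by restriction and by a constant in $\tau$. Set
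\[
\mathbf U_{n_0}=0,\qquad\mathbf U_{n_0+1}=\Phi_{n_0}(0),\qquad\mathbf U_{n+1}=\mathbf U_n+\Phi_n(\mathbf U_n)-\Phi_n(\mathbf U_{n-1}).
\]
Then $\|\mathbf U_n\|_n\le\frac1{50}$ and $\|\mathbf U_{n+1}-\mathbf U_n\|_{n+1}\lesssim2^{-n}$. Moreover $\mathbf U_{n+1}=\Phi_n(\mathbf U_n)$ up to a constant in $\tau$. For real arguments, starred quantities are complex conjugates, and $\tau,j,\Theta,\mu,\rho$ are real.

\emph{The residual.} Let $t_n<0$ solve $|t_n|=3n\Lambda(t_n)$, and let $I_n=(t_{n+1},t_{n-1})$. On $I_n$ we have $d\asymp|t|$ for real $S$. Call a quantity \emph{negligible} if it is $O(\exp(-|t|/(C\Lambda)))$, up to a power of $1+|S|$. The defect of $\mathbf U_n$ in each equation of (a)--(d) comes from applying the inverted linear operator to $\mathbf U_{n+1}-\mathbf U_n$. So the defects and their slow derivatives are negligible on $I_n$.

Let $u_n$ be the function \eqref{ansatz} built from $\mathbf U_n$. The last two equations in \eqref{mean} and the mass law show that $[\im(\bar u^\pm\cN(u^\pm))]_0$ is negligible. With (a) and the first equation in \eqref{mean}, this shows that $\cN(u^\pm)$ is negligible. By \eqref{core} and \eqref{jump}, so are the jumps of $u_n$, of its first two $x$-derivatives, and of its fluxes.

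At $S=0$, \eqref{mean} gives $\partial_t\mu^\pm=-[J^\pm]_0$. Hence \eqref{jump} gives $\dot M_c=J^--J^+$ up to a negligible error. Now integrate the difference of the identities \eqref{laws} for $u_n$ and for $u^\pm$ over the two half-lines. The mass and energy balances show that
\[
\lambda_1\Big(\int s\vp^2+o(1)\Big)+o(1)\lambda_2\qquad\text{and}\qquad c\Big[o(1)\lambda_1+\lambda_2\Big(\int s^2+o(1)\Big)\Big]
\]
are negligible. So $\lambda_1$ and $\lambda_2$ are negligible, and therefore so is $\cN(u_n)$ on each side.

\emph{Regularity.} Step (a) gains one $\theta$-derivative. So $Y$ is bounded by constants times its weights with any fixed number of $\theta$-derivatives, uniformly in $n$. In (b), differentiate the equation and solve for the highest $S$-derivative of the new $w$. The same derivative of the old $w$ appears only with the factor $O(\ell^C/\Lambda)$, and all other terms have lower order. Induction on $N$ bounds $w$ in the weighted $H^N$ norm by $C_N\ell^{C_N}h$, uniformly in $n$.

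By interpolation, the derivatives of the residual are negligible. The equation contains $ic\,\partial_x^3u$ in the moving frame, so the jumps of the higher derivatives of $u_n$ are negligible too. We remove any fixed number of jumps by a negligible correction.

\emph{Gluing.} Normalize the positions by $X_{n+1}(t_n)=X_n(t_n)$. The region $|x|\le|t|^{3/2}$ lies in $|S|\le t^2$. There, $u_{n+1}-u_n$ and $X_{n+1}-X_n$ are negligible on $I_n\cap I_{n+1}$, together with their derivatives. A partition of unity in $t$ gives $u_a$ and $X$, and proves (i).

Let $\vt$ be obtained from $\vt^\pm$ by the same partition and a mollification in $x$ at scale one. Then (ii) follows from \eqref{K}, \eqref{cost} and the weights.

In (iii), the localized terms are $O(|t|^{-1/3})$. The terms $\rho$, $Y$ and the derivatives of $\vt^\pm$ are $O(\ell^C/|t|)$. The squared $H^2$ norm of the wave $Z$ is at most
\[
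C\int_{-CK\ell|t|}^0\ell^2\tilde h^2\,\frac{dS}\ell\lesssim\ell^{-1/2}\log\ell\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Instability below the spectral threshold}\label{s5}

To pass to exact solutions we need a bound on the growth of the linearized flow. The usual energy--momentum form is negative at frequencies above $1/c$. We correct it by a high order term that is almost monotone, because short waves fall behind the soliton.

\begin{lemma}\label{growth}
Let $\Delta>0$, let $M\ge1$ be an integer, and put $N=3M$. For small real $c>0$ there are quadratic forms $\cG_c$ such that
\[
c^{2N}\|z\|_{H^{N+1}}^2\lesssim\cG_c(z)\lesssim\|z\|_{H^{N+1}}^2,\qquad|\partial_c\cG_c(z)|\lesssim c^{-C}\|z\|_{H^{N+1}}^2,
\]
and $\frac d{dt}\cG_c(z)\le Cc^M\cG_c(z)$ along solutions of $z_t=iB^{-1}\cL z$.
\end{lemma}

\begin{proof}
The form $H(z)=-\la\cL z,z\ra$ is conserved. By Lemma \ref{stokes}, $\cL Q'$ and $\cL(iQ)$ are exponentially small in $1/c$. So $p(z)=\la z,iBQ'\ra$ is conserved up to an exponentially small multiple of $\|z\|$. Such errors are harmless below, and we omit them.

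Write $z=z^\perp+\sigma_1Q'+\sigma_2iQ$ with $\la z^\perp,s\ra=\la z^\perp,is\vp\ra=0$. Replacing $z$ by $z^\perp$ does not change $H$, $p$ or $\cL z$. Put $z^\perp=e^{i\beta\vp}(U+iV)$ and $\|z^\perp\|_*^2=\|U\|_{H^1}^2+\|V\|_{\mathcal E}^2$. Integrating the term $c\int U'V$ by parts, we find
\begin{align*}
H&=\la L_+U,U\ra+q(V)+O(c)\big(\|z^\perp\|_*^2+\|\partial z^\perp\|\,\|\partial^2z^\perp\|\big),\\
p&=\la V,Bs\ra+O(c)\|z^\perp\|_* .
\end{align*}
Apply Lemma \ref{form} with $V_*=V_1$, and interpolate. For a large constant $K_0$ and some $c_1>0$,
\begin{equation}\label{coercive}
H+K_0p^2\ge c_1\|z^\perp\|_*^2-Cc^{2N}\|z\|_{H^{N+1}}^2 .
\end{equation}
Also $\|B^{-1}\cL z^\perp\|\lesssim\|z^\perp\|_*$, so $\frac d{dt}\|z\|^2\lesssim\|z^\perp\|_*\|z\|$.

Let $\psi=2+\tanh(y/L)$ and $|z|_j=\|z\sech(y/L)\|_{H^j}$. Fix $L$ so large that $B^{-1}$ gains two derivatives in these norms. Put $z_N=\partial^Nz$ and
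\[
G=\la\psi z_N',z_N'\ra-\la\psi f'(Q)z_N,z_N\ra\ge\tfrac12\|\partial^{N+1}z\|^2-C\|z\|^2 .
\]
We have $\partial_tz_N=cz_N'+\zeta$, where
\[
\zeta=iB^{-1}(z_N''+f'(Q)z_N+F),\qquad F=[\partial^N,f'(Q)]z .
\]
The commutator $F$ has order $N-1$ and exponentially localized coefficients. Integration by parts gives
\[
\dot G=-c\la\psi'z_N',z_N'\ra+O(c|z|_N^2)+2\la\psi'(i\zeta-z_N)',\zeta\ra+2\la\psi F,\zeta\ra .
\]
Since $i\zeta-z_N=-B^{-1}(\gamma z_N+f'(Q)z_N+F)$, the last two terms are $O(|z|_{N-1}|z|_N)$. Interpolating against the negative first term, we get $\dot G\le Cc^{-(2N-1)/3}\|z\|^2$.

Now set
\[
\cG_c=H+K_0p^2+c^{2N-1}G+c^{2M}\|z\|^2 .
\]
By \eqref{coercive}, $\cG_c\gtrsim\|z^\perp\|_*^2+c^{2M}\|z\|^2+c^{2N}\|z\|_{H^{N+1}}^2$. Its time derivative is at most
\[
Cc^N\|z\|^2+Cc^{2M}\|z^\perp\|_*\|z\|\lesssim c^M\cG_c.
\]
The bound on $\partial_c\cG_c$ follows from Cauchy's estimate for $Q_c$.
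\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\epsilon<\epsilon_0$, and of Theorem \ref{drift}]
Take $M=m+2$ and $N=3M$. Apply Proposition \ref{approx} with $N+3$ in place of $N$. Let $K$ be a large constant, to be fixed below. Let $\chi$ be a cutoff in $x/(K|t|)$ that equals $1$ for $|x|\le2K|t|$ and $0$ for $|x|\ge3K|t|$. Define
\[
u_1=e^{i\vt_1}\big(Q_c(x-X)+\chi r\big),\qquad\vt_1=\chi\vt-(1-\chi)\beta\operatorname{sgn}x .
\]
Then $u_1(t,\cdot+X)-\vp\in H^{N+1}$. By (ii) and (iii), this difference satisfies \eqref{small} with $\delta\to0$ as $t\to-\infty$.

\emph{Correction inside a cone.} Let $\chi_1$ be a similar cutoff that equals $1$ for $|x|\le K|t|$ and is supported where $\chi=1$. For $t_0$ large and negative, solve
\[
\cN(u_2)=(1-\chi_1)\cN(u_1),\qquad u_2(t_0)=u_1(t_0).
\]
Write $u_2=u_1+e^{i\vt_1}z(t,x-X)$. Conjugation by $e^{i\vt_1}$ changes the bounded operators $B^{-1}$ and $B^{-1}\partial_x^2=\gamma B^{-1}-1$ by $O(|t|^{-1/3})$. So, in $H^{N+1}$,
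\[
z_t=iB^{-1}\cL z+O\big(|t|^{-1/3}\|z\|_{H^{N+1}}+\|z\|_{H^{N+1}}^2+|t|e^{-|t|/\ell^{m+1}}\big).
\]
Put $y=\cG_{c(t)}(z)^{1/2}$. As long as $y\le1/|t|$, Lemma \ref{growth} gives
\[
\dot y\le C\ell^{-m-2}y+C|t|e^{-|t|/\ell^{m+1}} .
\]
The function $\exp(-|t|/(2\ell^{m+1}))$ is a supersolution for $t\le t_*$, where $t_*$ does not depend on $t_0$. It therefore bounds $y$ on $[t_0,t_*]$.

\emph{The exact solution.} Let $\cN(u)=0$ and $u(t_0)=u_1(t_0)$. Its energy tends to $E(\vp)$ as $t_0\to-\infty$. So $u$, $u_2$ and $\cN(u_1)$ are bounded independently of $K$, once $|t_*|$ is large. Put $\nu=\sqrt\gamma/2$ and $D(t)=\sup_xe^{-\nu|x|}|u-u_2|$. The operator $B^{-1}$ is bounded in this norm, so
\[
\dot D\le C_1D+C_1e^{-\nu K|t|},
\]
with $C_1$ independent of $K$. Fix $K$ with $\nu K\ge C_1+\nu+1$. Then $D\lesssim e^{-\nu K|t|}$. Uniformly in $t_0$ we obtain
\begin{equation}\label{shadow}
|u(t,x)-e^{i\vt}Q_{c(t)}(x-X(t))|\lesssim|t|^{-1/3},\qquad t_0\le t\le t_*,\quad|x|\le|t| .
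\end{equation}

\emph{Instability.} Since $\gamma>1$, we have $V_1\ge(\gamma-1)/2>0$, and so $|Q_c|\gtrsim c$. Fix $t_*$ so that the error in \eqref{shadow} is much smaller than $c(t_*)$. If $\sd(u(t_*))$ is small, the center $X'$ of a nearly optimal black soliton lies within distance $1$ of $X(t_*)$. Then
\[
c(t_*)\lesssim|u(t_*,X')|\lesssim\sd(u(t_*)).
\]
Hence $\sd(u(t_*))\ge2\eta$ for some $\eta>0$ independent of $t_0$. Translate $u$ in time and space, and approximate its initial perturbation in $H^2$ by a function in $C_c^\infty$. Continuity of the flow gives Theorem \ref{main} for $\epsilon<\epsilon_0$.

\emph{The limit $t_0\to-\infty$.} The energy bounds give a subsequence of these solutions that converges locally uniformly. The limit solves the equation on $(-\infty,t_*]$, satisfies \eqref{shadow}, and has $E(u)\le E(\vp)$. As $t\to-\infty$, the pair $(u_x,1-|u|^2)$, translated by $X(t)$, tends to $(s,s)$ weakly in $L^2$. The energy inequality makes this convergence strong, so $\sd(u(t))\to0$. Theorem \ref{drift} follows from \eqref{expansion} and (ii) on returning to the original time variable.
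\end{proof}

\section{Instability at and above the spectral threshold}\label{s6}

At the threshold we need one more term of the energy expansion. For small real $b$, let $Q_b$ now denote the profile obtained by truncating the series for $(\beta,R)$ at order six. It is smooth in $b$, and $\cN_b(Q_b)=O(b^6)$.

\begin{lemma}\label{quartic}
If $\Delta=0$, then $\la iBQ_b',\partial_bQ_b\ra=6P_2b^2+O(b^4)$ with $P_2<0$. In particular $E(Q_b)-E(\vp)\gtrsim b^4$.
\end{lemma}

\begin{proof}
Put $v=(\gamma+2)/2$ and $\eta_2=2\vp U_2+V_1^2$. The next two equations in the expansion are
\[
L_+U_2=BV_1'-2\vp V_1^2,\qquad L_-V_3=-BU_2'-2\eta_2V_1 .
\]
From $L_+\vp=4\vp-4\vp s$, $L_+(ys)=4\vp s$ and $L_+(\vp s)=6\vp s^2$, we find
\[
U_2=-\tfrac12v^2\vp+\tfrac12(3\gamma-3-v^2)ys+\tfrac{21}4\vp s .
\]
The coefficient of $b^2$ is $\int(3V_3Bs+V_1BU_2'-2U_2BV_1')$. Eliminate $V_3$ by \eqref{V1} and integrate the last term by parts. This gives
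\[
P_2=\int V_1BU_2'+\int\eta_2V_1^2+\tfrac13\gamma v^3 .
\]
We have $\int s^n=2,\frac43,\frac{16}{15},\frac{32}{35}$ for $n=1,\dots,4$, and $\int y\vp s^n=\frac1{2n}\int s^n$. Hence
\begin{align*}
\int V_1BU_2'&=-\gamma v^3+\tfrac38\gamma^3+\tfrac12\gamma^2-\tfrac{14}5\gamma-\tfrac{32}5,\\
\int\eta_2V_1^2&=v^4-\tfrac38\gamma^3-\tfrac65\gamma-\tfrac{27}{35}.
\end{align*}
So $P_2=\frac16v^3(6-\gamma)+\frac12\gamma^2-4\gamma-\frac{251}{35}$. At $\gamma^2=\frac85$ we have $v<2$ and $4\gamma>5$, so $P_2<0$. The last assertion follows from \eqref{dE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
Suppose that $E(u)=E(\vp)-\delta_0$ with $\delta_0>0$, and that $\sd(u(t))<\eta$ for all $t>0$.

If $\Delta=0$, use the profiles $Q_b$ above and put $V_*=1$. If $\Delta<0$, then $q(V_1)>0$, so the $q$-orthogonal complement of $V_1$ contains a negative direction. By density there is an even $V_*\in C_c^\infty$ with $q(V_*)<0$ and $\la V_*,Bs\ra=0$. In this case put $Q_b=\vp+ibV_*$.

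For small $\eta$, the implicit function theorem gives $C^1$ parameters $\theta,X,b$ such that
\[
U:=e^{-i\theta}u(t,\cdot+X)=Q_b+z,\qquad\la\re z,s\ra=\la\im z,s\vp\ra=q(\im z,V_*)=0 .
\]
For $\Delta=0$ this uses $\la V_1,s\ra=\gamma\ne0$. Write $Q=Q_b$ and $\varrho=|U|^2-|Q|^2$, and put $\sn^2=\|z'\|^2+\int s|z|^2+\|\varrho\|^2$. Then $|b|+\sn\lesssim\eta$, and
\begin{gather}
iBU_t-i(\dot X-b)BU'-\dot\theta BU+\cN_b(U)=0,\label{mod}\\
E(u)=E(Q)-2\la Q''+f(Q),z\ra+\int\big(|z'|^2-2(1-|Q|^2)|z|^2+\varrho^2\big).\label{Eexp}
\end{gather}
The last integral is at least $c_1\sn^2$ for some $c_1>0$. Indeed, Lemma \ref{form} controls $\im z$, and it controls $\re z$ modulo $\vp$. The remaining direction is controlled by $\varrho=2\vp\re z+O((|b|+\sn)\sn)$ on $[-1,1]$.

\emph{The case $\Delta<0$.} By \eqref{Eexp}, $\delta_0+\sn^2\lesssim b^2$. Differentiating the orthogonality conditions gives $|\dot X|+|\dot\theta|\lesssim|b|$. Pair \eqref{mod} with $iV_*$ and use $\la V_*,Bs\ra=0$:
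\[
\frac d{dt}\la\re U,BV_*\ra=b\,q(V_*)+O(b^2).
\]
The right side has a fixed sign and is bounded away from zero. The function being differentiated is bounded, which is a contradiction.

\emph{The case $\Delta=0$.} Put $p=\la z,iBQ'\ra$. By \eqref{Eexp} and Lemma \ref{quartic}, for some $c_2>0$,
\begin{equation}\label{bp}
2bp\ge\delta_0+c_2(b^4+\sn^2).
\end{equation}
Thus $p$ has a fixed sign, $|p|\ge\delta_0$, and $|p|\gtrsim|b|\sn$. We also have $\cN_b(U)=O(\sn+b^6)$ in $H^{-2}$. The orthogonality conditions then give
\[
|\dot b|+|\dot X-b|+|\dot\theta|+\|e^{-|y|/4}z_t\|\lesssim\sn+b^6 .
\]

Let $\chi_R=\chi(y/R)$, where $\chi\geq0$ is an even cutoff equal to $1$ near zero. We pair \eqref{mod} with $Y_0+Y_1+i\vp\chi_RU$, where
\[
Y_0=\partial_bQ/\beta'(b)-i\vp Q,\qquad Y_1=\lambda(b)R_1^{-1}\vp\chi_{R_1}.
\]
The function $Y_0$ decays exponentially. Choose $\lambda(b)$ so that $\la BQ,Y_0+Y_1+i\vp Q\ra=0$. Then $\lambda=O(b)$ uniformly for large $R_1$, so $\|Y_1\|_{H^2}\lesssim|b|R_1^{-1/2}$.

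By \eqref{laws}, the pairing with $i\vp\chi_RU$ equals
\[
\frac d{dt}\int\vp\chi_R\,\fm-\int(\vp\chi_R)'(\fj-\dot X\fm).
\]
The densities $\fm$ and $\fj$ are bounded in $L^1+L^2$. So we may replace $(\vp\chi_R)'$ by $s$, with an error $O(R^{-1/2})$. All remaining integrals then have localized weights and can be expanded in $z$. Up to errors $O_{R_1}(\sn^2+b^2\sn+b^6)$, the four terms of \eqref{mod} contribute as follows.
\begin{itemize}
\item The first term gives $\dot{\mathcal A}$, where
\[
\mathcal A=\int\vp\chi_R\,\fm(U)+\la iBz,Y_0+Y_1\ra+\la sz',Q\ra .
\]
The terms proportional to $\dot b$ that do not contain $z$ vanish by parity.
\item The second term is an error term, because $\la iBQ',\partial_bQ\ra$ and $\la iBQ',Y_1\ra$ are $O(b^2)$.
\item The third term is an error term by the choice of $\lambda$.
\item Since $\cL\partial_bQ=iBQ'+O(b^5)$, the fourth term gives $p/\beta'+\la\cN_b(U),Y_1\ra$.
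\end{itemize}
Therefore
\[
|\dot{\mathcal A}+p/\beta'|\le CR_1^{-1/2}|b|\sn+C_{R_1}(\sn^2+b^2\sn+b^6)+CR^{-1/2}.
\]
Choose $R_1$ large, then $\eta$ small, and finally $R$ large in terms of $\delta_0$. By \eqref{bp}, the right side is at most $|p|/(2\beta')$. So $\dot{\mathcal A}$ has a fixed sign and is bounded away from zero. But $\mathcal A$ is bounded for fixed $R$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\epsilon\ge\epsilon_0$]
Take a real $V\in C_c^\infty$ with $q(V)<0$. Then $E(\vp+ibV)=E(\vp)+b^2q(V)+O(b^4)$. For small $b\neq0$, apply Theorem \ref{above} to the solution with $v_0=ibV$.
\end{proof}

\section{Discussion}\label{s7}

The black soliton of \eqref{nls} is orbitally stable in the energy space only for $\epsilon=0$. The threshold $\epsilon_0$ of \cite{PP} separates two kinds of instability. Above it there is an unstable eigenvalue. Below it the soliton drifts according to \eqref{law}, whose right side is smaller than every power of the speed.

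Two questions remain. First, the perturbations in Theorem \ref{main} are small in the sense of \eqref{small}, which is stronger than smallness in the energy distance. They contain a long phase shelf and a long wave train. We do not claim that they can be chosen small in $L^2$, or in Sobolev norms of arbitrarily high order. Second, for $\epsilon<\epsilon_0$ we have constructed particular escaping solutions. We do not know whether every nearby solution with $E(u)<E(\vp)$ escapes, as it does in Theorem \ref{above}.

\begin{thebibliography}{99}
\bibitem{AKM} V.V. Afanasjev, Yu.S. Kivshar, and C.R. Menyuk, Effect of third-order dispersion on dark solitons, Opt. Lett. 21 (1996), 1975--1977.
\bibitem{AY} T.R. Akylas and T.-S. Yang, On short-scale oscillatory tails of long-wave disturbances, Stud. Appl. Math. 94 (1995), 1--20.
\bibitem{AA} J. Albert and J. Arbunich, Stability of bound states for regularized nonlinear Schr\"odinger equations, arXiv:2408.08279.
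\bibitem{Be} J.T. Beale, Exact solitary water waves with capillary ripples at infinity, Comm. Pure Appl. Math. 44 (1991), 211--257.
\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut, and D. Smets, Orbital stability of the black soliton for the Gross--Pitaevskii equation, Indiana Univ. Math. J. 57 (2008), 2611--2642.
\bibitem{CP} A. Comech and D. Pelinovsky, Purely nonlinear instability of standing waves with minimal energy, Comm. Pure Appl. Math. 56 (2003), 1565--1607.
\bibitem{DLS} E. Dumas, D. Lannes, and J. Szeftel, Variants of the focusing NLS equation: derivation, justification, and open problems related to filamentation, in: Laser Filamentation, Springer, 2016, 19--75.
\bibitem{GP} T. Gallay and D. Pelinovsky, Orbital stability in the cubic defocusing NLS equation: II. The black soliton, J. Differential Equations 258 (2015), 3639--3660.
\bibitem{GS} P. Gravejat and D. Smets, Asymptotic stability of the black soliton for the Gross--Pitaevskii equation, Proc. London Math. Soc. 111 (2015), 305--353.
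\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000), 1067--1091.
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{Kar} V.I. Karpman, Stationary and radiating dark solitons of the third order nonlinear Schr\"odinger equation, Phys. Lett. A 181 (1993), 211--215.
\bibitem{KPS} P.G. Kevrekidis, D.E. Pelinovsky, and A. Saxena, When does linear stability not exclude nonlinear instability?, arXiv:1412.1522.
\bibitem{LQ} E. Le Quiniou, Orbital stability of black solitons for quasilinear Schr\"odinger equations with nonzero conditions at infinity, arXiv:2605.13629.
\bibitem{Ma} M. Maeda, Stability of bound states of Hamiltonian PDEs in the degenerate cases, J. Funct. Anal. 263 (2012), 511--528.
\bibitem{Ne} A.I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984), 133--139.
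\bibitem{PP} D.E. Pelinovsky and M. Plum, Dynamics of the black soliton in a regularized nonlinear Schr\"odinger equation, Proc. Amer. Math. Soc. 152 (2024), 1217--1231; arXiv:2304.04823 (whose numbering we use).
\bibitem{WCL} P.K.A. Wai, H.H. Chen, and Y.C. Lee, Radiations by ``solitons'' at the zero group-dispersion wavelength of single-mode optical fibers, Phys. Rev. A 41 (1990), 426--439.
\bibitem{Wr} J.D. Wright, A simple model of radiating solitary waves, arXiv:2202.06339.
\end{thebibliography}

\end{document}
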